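\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\gr}{\operatorname{gr}}
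\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\ob}{\operatorname{ob}}

\title{A semiregularity theorem for modules over arbitrary Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach intrinsic semiregularity maps to a finite complex of modules over any Lie algebroid. When the algebroid is deformed, they send the obstruction to deforming the module to the obstruction to keeping its Chern character in a Hodge filtration. For a fixed algebroid they annihilate all obstructions. We also prove that the Leray spectral sequence of a rank $r$ foliation on a compact K\"ahler manifold degenerates at $E_{r+1}$, and in general no earlier.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a coherent sheaf on a complex projective manifold $X$. The theory of the semiregularity maps
\[ \Ext^2_X(E,E)\to H^{k+2}(X,\Omega^k_X),\qquad x\mapsto \frac1{k!}\Tr(\At(E)^kx),\]
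due to Bloch \cite{Bloch} and Buchweitz--Flenner \cite{BF}, has two parts. The first says that these maps kill the obstructions to deforming $E$ on $X$; see \cite{Pri,ChS} for the general statement. The second is the \emph{semiregularity theorem}: if the maps are jointly injective, then $E$ follows a deformation of $X$ exactly when its Chern character stays in the Hodge filtration. It is the second part that is used to construct algebraic cycles. It has recently been extended to equivariant noncommutative varieties by Perry \cite{Perry}.

Bandiera, Lepri and Manetti \cite{BLM} carried the first part over to locally free modules over a Lie algebroid $\sA$. Their maps depend on an auxiliary inclusion $\sA\subset\sL$, and are shown to annihilate obstructions when the Leray spectral sequence of $(\sL,\sA)$ degenerates at $E_1$. This raises three questions. Are there semiregularity maps depending only on $\sA$? Is there a semiregularity theorem, in which $\sA$ is allowed to move? When does the spectral sequence degenerate? We prove the following.

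\begin{enumerate}
\item Every Lie algebroid $\sA$ over a manifold $M$ defines a filtration $F^*$ on a model $W$ of the de Rham algebra of $M$. A finite complex $E$ of $\sA$-modules has Chern classes and semiregularity maps
\[ \ch_k(E)\in H^{2k}(F^k),\qquad \sigma_k\colon H^2(\sA;\End E)\to H^{2k+2}(W/F^{k+1}).\]
The construction specialises to that of every Lie pair $(\sL,\sA)$ (Theorem~\ref{thm.pairs}).

\item When $\sA$ is deformed, $W$ stays fixed and the filtration moves. Along any small extension, $\sigma_k$ kills the obstruction to lifting a module if and only if $\ch_{k+1}$ lifts horizontally (Theorem~\ref{thm.obstruction}). No compactness, K\"ahler or degeneration hypothesis is needed.

\item If the $\sigma_k$ are jointly injective and a surjectivity condition holds in odd degree, then $E$ deforms with $\sA$ over an Artin ring if and only if its Chern character stays in the filtration (Theorem~\ref{thm.main}). For a foliation of codimension $q$, injectivity of $\sigma_q$ alone makes $E$ follow \emph{every} infinitesimal deformation of the foliation (Corollary~\ref{cor.bott}).

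\item The Leray spectral sequence of a regular holomorphic foliation of rank $r$ on a compact K\"ahler manifold degenerates at $E_{r+1}$. This is optimal for every $r$. For even $r$ it is already optimal for smooth morphisms of projective manifolds (Theorem~\ref{thm.leray}).
\end{enumerate}

The first three items cover Poisson modules, Higgs bundles and generalised holomorphic bundles, with no choice of a Lie pair. The fourth corrects \cite[Example 5.4]{BLM}, where degeneration at $E_1$ is asserted for all smooth morphisms of projective manifolds. Our deformation results are infinitesimal: we do not treat convergence, and we obtain no new case of the classical variational Hodge conjecture.

Several ideas come from earlier work. The algebra $W$ is the Weil algebra of \cite{Mehta,AC}. The use of Chern--Simons forms and of the powers of an ideal containing the curvature is from \cite{ChS}. The view of the semiregularity map as the derivative of an Abel--Jacobi map is that of Pridham \cite{Pri}, who works with cyclic homology and treats derived Artin stacks. Keeping a complex fixed while a filtration moves is the approach to period maps in \cite{FM}.

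\subsection{Notation}
Manifolds, bundles and forms are smooth with complex coefficients, unless they are called holomorphic. An Artin ring is a local Artin $\C$-algebra $B$ with residue field $\C$ and maximal ideal $\m_B$. We write $V_B=V\otimes_\C B$. A small extension is a surjection $B'\to B$ whose kernel $J$ satisfies $\m_{B'}J=0$. Commutators and traces are graded, and we omit powers of $-2\pi i$ from Chern characters.

\section{The Hodge filtration of a Lie algebroid}

Let $\sA$ be a vector bundle of finite rank on $M$, and put $C=\Gamma(M,\bigwedge^*\sA^\vee)$. A Lie algebroid structure on $\sA$, with anchor in $T_\C M$, is the same as a derivation $d$ of $C$ of degree one with $d^2=0$. A \emph{deformation} of $\sA$ over an Artin ring $B$ is a $B$-linear derivation $d_B$ of $C_B$, of degree one and square zero, that reduces to $d$.

\begin{example}\label{ex.holomorphic}
A holomorphic Lie algebroid $\sA_0$ on a complex manifold $X$ gives a Lie algebroid structure on $T^{0,1}X\oplus\sA_0$, for which $C$ is the Dolbeault resolution of the de Rham complex of $\sA_0$ \cite{LSX}. Thus our setting contains the one of \cite{BLM} on complex projective manifolds. Deformations of $d$ include simultaneous deformations of $X$ and $\sA_0$. The classical case is $\sA_0=0$.
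\end{example}

Let $(W,\delta)$ be the de Rham algebra of the graded manifold with function algebra $C$, graded by total degree. Given coordinates $x^i$ on $M$ and a frame $\xi^a$ of $\sA^\vee$, it is locally the free graded commutative $C$-algebra on the elements $\delta x^i$ of degree one and $\delta\xi^a$ of degree two. It does not depend on $d$.

The inclusion $\Omega^*(M)\subset W$ is a quasi-isomorphism. Indeed, the Lie derivative along $\sum\xi^a\partial/\partial\xi^a$ is null-homotopic by Cartan's formula, it is diagonalisable, and its kernel is $\Omega^*(M)$.

A deformation $d_B$ defines a surjective morphism of DG-algebras
\[ \rho_B\colon (W_B,\delta)\to(C_B,d_B),\qquad \rho_B(c)=c,\quad \rho_B(\delta c)=d_Bc\quad(c\in C_B).\]

\begin{definition}
The \emph{Hodge filtration} of $d_B$ is the filtration of $W_B$ by the differential ideals $F^p_B=(\ker\rho_B)^p$. We put $Q_B^p=W_B/F^p_B$, and omit the subscript when $B=\C$.
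\end{definition}

Note that $F^p_B$ and $Q^p_B$ depend on $d_B$, and are in general different from $F^p\otimes B$ and $Q^p\otimes B$.

\begin{lemma}\label{lem.flat}
Let $B'\to B$ be a small extension with kernel $J$, and let $d_{B'}$ lift $d_B$. Then $F^p_{B'}\to F^p_B$ is surjective, and $F^p_{B'}\cap(W\otimes J)=F^p\otimes J$.
\end{lemma}

\begin{proof}
Let $I\subset W$ be the ideal generated by $\delta C$. The rule $\delta c\mapsto\delta c-d_Bc$ defines a $C_B$-algebra automorphism $\varphi_B$ of $W_B$, with inverse $\delta c\mapsto\delta c+d_Bc$. The kernel of $\rho_B\varphi_B$ is $I\otimes B$, so $F^p_B=\varphi_B(I^p\otimes B)$. Both claims follow, because $\varphi_{B'}$ reduces to $\varphi_B$ and acts on $W\otimes J$ as $\varphi_\C\otimes1$.
\end{proof}

\section{Modules and their semiregularity maps}

Let $E=\bigoplus E^i$ be a graded vector bundle of finite total rank. Tensor products with $E$ or $\End E$ are taken over smooth functions. A \emph{$d_B$-connection} on $E$ is an operator $\nabla_B$ of total degree one on $C_B\otimes E$ satisfying the Leibniz rule with respect to $d_B$. It is \emph{flat} if $\nabla_B^2=0$.

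\begin{definition}
An \emph{$\sA$-module} is a bundle $E$ as above with a flat $d$-connection $\nabla$. A \emph{deformation of $E$ over $d_B$} is a flat $d_B$-connection reducing to $\nabla$. We denote by $H^*(\sA;\End E)$ the cohomology of $(C\otimes\End E,[\nabla,-])$.
\end{definition}

For $E$ in degree zero this is the usual notion of locally free module. For $\sA=T^{0,1}X$ with $X$ compact, every bounded complex with coherent cohomology is represented by a module in this sense \cite{Block}.

Let $B'\to B$ be a small extension with kernel $J$, let $d_{B'}$ lift $d_B$, and let $\nabla_B$ be a deformation of $E$. Lift $\nabla_B$ to any $d_{B'}$-connection $\nabla'$. By the Bianchi identity,
\[ o=(\nabla')^2\in(C\otimes\End E)^2\otimes J\]
is a cocycle. Adding $y\in(C\otimes\End E)^1\otimes J$ to $\nabla'$ adds $[\nabla,y]$ to $o$. Hence the class
\[ \ob=[o]\in H^2(\sA;\End E)\otimes J\]
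vanishes if and only if $\nabla_B$ lifts to a deformation over $d_{B'}$.

We define $\delta$-connections $\bD$ on $W_B\otimes E$ in the same way. Through $\rho_B$, each of them induces a $d_B$-connection, which is flat if and only if the curvature $R=\bD^2$ lies in $F^1_B\otimes\End E$. Every $d_B$-connection is induced in this way: start from an ordinary connection on $E$ and add a suitable element of $C_B\otimes\End E$. Two $\delta$-connections induce the same $d_B$-connection exactly when they differ by an element of $F^1_B\otimes\End E$.

We shall use the standard formulas of Chern--Weil theory. One has $\delta\Tr(x)=\Tr[\bD,x]$ and $[\bD,R]=0$, so $\ch_k(\bD)=\Tr(R^k)/k!$ is closed. If $R_t$ denotes the curvature of $\bD+ta$, then
\begin{equation}\label{eq.cs}
\ch_{k+1}(\bD+a)-\ch_{k+1}(\bD)=\delta\cs_k(\bD,\bD+a),\qquad
\cs_k(\bD,\bD+a)=\frac1{k!}\int_0^1\Tr(R_t^ka)\,dt.
\end{equation}

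Suppose that $\bD$ induces the flat connection $\nabla_B$. Then $\ch_k(\bD)\in F^k_B$. If $a\in F^1_B\otimes\End E$, the form $\cs_k$ in \eqref{eq.cs} lies in $F_B^{k+1}$. We therefore obtain well defined classes
\[ \ch_k(\nabla_B)\in H^{2k}(F^k_B),\]
written $\ch_k(E)$ when $B=\C$. By \eqref{eq.cs} again, the image of $\ch_k(\nabla_B)$ in $H^{2k}(W_B)=H^{2k}(M,\C)\otimes B$ is $\gamma_k\otimes1$, where $\gamma_k$ is the $k$th component of the topological Chern character of $E$.

\begin{definition}
Let $B'\to B$ be a surjection of Artin rings, and let $d_{B'}$ lift $d_B$. We say that $\ch_k(\nabla_B)$ \emph{lifts horizontally} to $B'$ if it is the reduction of a class in $H^{2k}(F^k_{B'})$ whose image in $H^{2k}(M,\C)\otimes B'$ is $\gamma_k\otimes 1$.
\end{definition}

From now on we fix a $\delta$-connection $\bD_0$ inducing $\nabla$, with curvature $R_0$. Regard $C$ as a subalgebra of $W$, and put
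\[ \sigma_k\colon C\otimes\End E\to Q^{k+1}[2k],\qquad \sigma_k(x)=\frac1{k!}\Tr(R_0^kx).\]
This is a morphism of complexes, since $R_0\in F^1\otimes\End E$ and $[\bD_0,x]\equiv[\nabla,x]$ modulo $F^1$. It factors through a morphism $\tau_k$ with values in $\gr^k_FW[2k]$.

Changing $\bD_0$ changes $R_0$ by a coboundary in $\gr_F^1W\otimes\End E$. So the Atiyah class $[R_0]\in H^2(\gr^1_FW\otimes\End E)$ depends only on the module, and so do the maps induced by $\tau_k$ and $\sigma_k$ in cohomology.

\begin{definition}
The maps $\sigma_k\colon H^2(\sA;\End E)\to H^{2k+2}(Q^{k+1})$ are the \emph{semiregularity maps} of $E$. Given a set $S$ of nonnegative integers, $E$ is \emph{$S$-semiregular} if the maps $\sigma_k$, $k\in S$, are jointly injective.
\end{definition}

\begin{example}
Let $M$ be a point and $\sA$ an abelian Lie algebra. Let $E$ be the sum of distinct characters $\lambda_1,\dots,\lambda_n\in\sA^\vee$. Then $H^2(\sA;\End E)=(\bigwedge^2\sA^\vee)^{\oplus n}$, and $H^{2k+2}(Q^{k+1})$ is dual to the space of closed $2$-forms on $\sA^\vee$ with homogeneous coefficients of degree $k$. Up to a nonzero scalar, the transpose of $\sigma_k$ evaluates such a form at the points $\lambda_i$. A closed polynomial $2$-form can take arbitrary values at finitely many points. So the $\sigma_k$ are jointly injective, whereas the trace $\sigma_0$ is not injective when $n\ge2$ and $\dim\sA\ge2$.
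\end{example}

\section{Lie pairs}

Let $\sA\subset\sL$ be a Lie subalgebroid. Denote by $\Omega^*(\sL)$ the de Rham algebra of $\sL$, and by $G^p$ the $p$th power of the kernel of the restriction $\Omega^*(\sL)\to C$. This is the Leray filtration of the pair.

Extend $\nabla$ to an $\sL$-connection, with curvature $R_\sL$. Its class in $\gr^1_G\otimes\End E$ is the Atiyah class of \cite{CSX}. The semiregularity maps of \cite{BLM} are defined by the formula
\[ \tau^\sL_k\colon H^2(\sA;\End E)\to H^{2k+2}(\gr^k_G),\qquad x\mapsto\frac1{k!}\Tr(R_\sL^kx).\]
Let $\sigma^\sL_k$ be the composition of $\tau_k^{\sL}$ with the map to $H^{2k+2}(\Omega^*(\sL)/G^{k+1})$.

\begin{theorem}\label{thm.pairs}
There is a morphism of filtered DG-algebras $\psi\colon(W,F)\to(\Omega^*(\sL),G)$ such that $\tau_k^\sL=\psi\tau_k$ and $\sigma^\sL_k=\psi\sigma_k$ for every module. If $\sL=T_\C M$, then $\psi$ is a filtered quasi-isomorphism.
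\end{theorem}

\begin{proof}
A projection of vector bundles $\sL\to\sA$ gives a morphism of graded algebras $s\colon C\to\Omega^*(\sL)$ that is right inverse to restriction. Set $\psi(c)=s(c)$ and $\psi(\delta c)=d_\sL s(c)$. Then $\psi$ followed by restriction is $\rho$, so $\psi(F^p)\subset G^p$. Moreover $\bD_0$ induces through $\psi$ an $\sL$-connection extending $\nabla$, with curvature $\psi(R_0)$. This proves the first claim.

Let $\sL=T_\C M$. Then $\psi$ is the identity on $\Omega^*(M)\subset W$, so it is a quasi-isomorphism. It remains to prove the same for $\gr^p\psi$. This is a morphism of locally free DG-modules over $C$. Filtering by the powers of the nilpotent ideal $C^{>0}$, it suffices to check the assertion modulo $C^{>0}$, where we have complexes of vector bundles.

Write $dx^i=\sum_a m^i_a\xi^a$, so that $(m^i_a)$ is the matrix of the anchor. By the proof of Lemma~\ref{lem.flat}, $\gr_FW$ is locally the free $C$-algebra on
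\[ \eta^i=\delta x^i-dx^i,\qquad\zeta^a=\delta\xi^a-d\xi^a.\]
Modulo $C^{>0}$ its differential sends $\eta^i$ to $-\sum_a m^i_a\zeta^a$ and $\zeta^a$ to $0$. Up to sign, we obtain the graded symmetric powers of the two-term complex $T^\vee_\C M\to\sA^\vee$. This map is surjective, with kernel $N^\vee=(T_\C M/\sA)^\vee$. So the $p$th power is quasi-isomorphic to its subcomplex $\bigwedge^pN^\vee[-p]$, which $\psi$ maps isomorphically onto $\gr^p_G/C^{>0}\gr^p_G$.
\end{proof}

In particular, for $\sA=T^{0,1}X$ we recover the usual Hodge filtration and the maps of \cite{BF}, followed by the map to truncated de Rham cohomology.

\section{The Leray spectral sequence of a foliation}

Let $\sF\subset\Theta_X$ be a regular holomorphic foliation on a complex manifold. Its Leray spectral sequence is computed by the filtration of $\Omega^*(X)$ by the powers $G^p$ of the ideal generated by the $(1,0)$-forms that vanish on $\sF$.

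\begin{theorem}\label{thm.leray}
\begin{enumerate}
\item If $X$ is compact K\"ahler and $\sF$ has rank $r$, then $d_s=0$ for all $s>r$.
\item For every $r\ge1$ there is a regular foliation of rank $r$ on a projective manifold with $d_r\neq0$. If $r$ is even, it can be taken to be the foliation by the fibres of a smooth morphism of projective manifolds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $P^p=\bigoplus_{a\ge p}\Omega^{a,*}(X)$. Then $P^{p+r}\subset G^p\subset P^p$. By Hodge theory, an exact form in $P^p$ has a primitive in $P^p$.

Let $x\in G^p$ with $dx\in G^{p+s}$ and $s>r$. Then $dx=dy$ for some $y\in P^{p+s}\subset G^{p+1}$. The closed form $x-y$ has the same class as $x$ in $E_s$, so $d_s[x]=0$.

\smallskip
(2) We use a compact Shimura curve $\Sigma$ with its projective family of abelian surfaces $a\colon\mathcal{B}\to\Sigma$ with quaternionic multiplication; see \cite[Chapter 9]{BL} and \cite{VZ}. Recall the following facts. The curve is the quotient of the upper half plane by a torsion free cocompact subgroup of $\mathrm{SL}_2(\R)$, which is Zariski dense. As a real variation of Hodge structure, $R^1a_*\R=V\oplus V$, where $V$ is the tautological variation of rank two. Its Hodge line bundle $\omega$ has bijective Kodaira--Spencer map
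\begin{equation}\label{eq.ks}
\omega\xrightarrow{\ \sim\ }\omega^{-1}\otimes K_\Sigma .
\end{equation}

Thus $\omega$ is a theta characteristic, and it differs from an odd one by a $2$-torsion line bundle. After an \'etale base change of degree at most two, we may therefore assume $H^0(\Sigma,\omega)\neq0$. Write $V_j=\Sym^jV_\C$, and let $\sV_j$ be the associated holomorphic bundle. Its Hodge graded pieces are $\gr^p\sV_j=\omega^{2p-j}$ for $0\le p\le j$.

Let $g\colon X\to\Sigma$ be the $r$th fibre power of $\mathcal{B}$. Order the summands of $H=R^1g_*\C=V_\C^{\oplus 2r}$ factor by factor, and write $H=H'\oplus H''$, where $H'$ consists of the first $r$ of them. The universal cover of $X$ has holomorphic coordinates $t,z_1,\dots,z_{2r}$, with $t$ in the upper half plane and $z_b=u_b+tv_b$. Here $u_b,v_b$ are real, and $du_b,dv_b$ is a flat basis of the $b$th summand. The forms
\[ dt,\qquad \varepsilon_b=du_b+t\,dv_b=dz_b-v_b\,dt\quad(1\le b\le 2r)\]
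are a frame of the $(1,0)$-forms, and $\varepsilon_b$ spans the Hodge line of the $b$th summand.

The equations $dt=\varepsilon_1=\dots=\varepsilon_r=0$ define a holomorphic foliation $\sF$ of rank $r$ on $X$, spanned by $\partial/\partial z_{r+1},\dots,\partial/\partial z_{2r}$. For even $r$ its leaves are the fibres of the projection onto the first $r/2$ factors.

Adding constants to $u_b,v_b$ gives holomorphic translations that preserve $dt$ and all the $\varepsilon_b$. Averaging over these translations, locally on $\Sigma$, is a globally defined projection of filtered complexes from $\Omega^*(X)$ onto $\Omega^*(\Sigma,\bigwedge^*H'\otimes\bigwedge^*H'')$. On this summand the filtration counts the factors $dt$ and the Hodge degree in $\bigwedge^*H'$.

The variation $V_{r-1}$ is a direct summand of $V_\C^{\otimes(r-1)}$, hence of $\bigwedge^{r-1}H'$. Likewise $V_r$ is a direct summand of $\bigwedge^rH''$. So, up to a shift of degree,
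\[ K=\Omega^*(\Sigma,V_{r-1}\otimes V_r)\]
is a filtered direct summand of $\Omega^*(X)$. The complex $\gr^p_GK$ is the Dolbeault resolution of
\[ \gr^p\sV_{r-1}\otimes\sV_r\longrightarrow K_\Sigma\otimes\gr^{p-1}\sV_{r-1}\otimes\sV_r .\]
By \eqref{eq.ks} this arrow is an isomorphism for $1\le p\le r-1$. The first page of the spectral sequence of $K$ is therefore concentrated in the columns $0$ and $r$, and $d_r$ is the only differential that can be nonzero.

In degree zero the first page is $H^0(\Sigma,\omega^{1-r}\otimes\sV_r)$. It contains $H^0(\Sigma,\omega)\ne0$, because $\omega^r\subset\sV_r$. On the other hand $H^0(K)=0$, because $V_{r-1}$ and $V_r$ are irreducible local systems of different ranks. Hence $d_r\neq0$.
\end{proof}

\begin{remark}
Degeneration at $E_1$ already fails for $a\colon\mathcal{B}\to\Sigma$. Indeed $V_2$ is a summand of $R^2a_*\C$, and the nonzero holomorphic sections of $K_\Sigma=\omega^2\subset\sV_2$ are not flat. The argument of \cite[Example 5.4]{BLM} applies when the local systems $R^qf_*\C$ are unitary.
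\end{remark}

\section{The semiregularity theorem}

We return to an arbitrary Lie algebroid $\sA$ and a module $E$, with $\bD_0$ fixed as before. All $\delta$-connections over Artin rings will be chosen to reduce to $\bD_0$. Write $c_k=\ch_{k+1}(\bD_0)\in F^{k+1}$ and $\cs_k(\bD)=\cs_k(\bD_0,\bD)$. For a deformation $d_B$ consider the set
\[ U_k(B)=\{u\in W^{2k+1}\otimes\m_B\mid c_k+\delta u\in F^{k+1}_B\}.\]
By \eqref{eq.cs}, if $\bD$ induces a flat $d_B$-connection then $\cs_k(\bD)\in U_k(B)$.

\begin{lemma}\label{lem.horizontal}
Let $B'\to B$ be any surjection of Artin rings, let $d_{B'}$ lift $d_B$, and let $\bD$ induce the deformation $\nabla_B$. Then $\ch_{k+1}(\nabla_B)$ lifts horizontally to $B'$ if and only if $\cs_k(\bD)$ lifts to $U_k(B')$.
\end{lemma}

\begin{proof}
Put $u=\cs_k(\bD)$. If $u'\in U_k(B')$ lifts $u$, the class of $c_k+\delta u'$ is a horizontal lift.

Conversely, let the cocycle $z\in F^{k+1}_{B'}$ represent a horizontal lift. By Lemma~\ref{lem.flat}, $F^{k+1}_{B'}\to F^{k+1}_B$ is surjective. So we can change $z$ by a coboundary and assume that it reduces to $c_k+\delta u$. By horizontality, $z=c_k+\delta w$ for some $w\in W_{B'}$. The reduction of $w$ differs from $u$ by a cocycle of $W\otimes B$. Since $\delta$ is constant, this cocycle lifts to a cocycle of $W\otimes B'$. Subtracting it from $w$ gives the required lift of $u$.
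\end{proof}

\begin{lemma}\label{lem.key}
Let $B'\to B$ be a small extension with kernel $J$. Let $\bD'$ be a $\delta$-connection over $B'$ whose induced $d_{B'}$-connection has curvature $o\in(C\otimes\End E)^2\otimes J$. Then:
\begin{enumerate}
\item $c_k+\delta\cs_k(\bD')\equiv\frac1{k!}\Tr(R_0^k\,o)$ modulo $F^{k+1}_{B'}$;
\item $\cs_k(\bD'+y)=\cs_k(\bD')+\frac1{k!}\Tr(R_0^k\,y)$ for every $y\in(C\otimes\End E)^1\otimes J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature of $\bD'$ is $R''+o$, where $R''\in F^1_{B'}\otimes\End E$ reduces to $R_0$ modulo $\m_{B'}$. Since $\m_{B'}J=0$, cyclicity of the trace gives
\[ \Tr\big((R''+o)^{k+1}\big)=\Tr\big((R'')^{k+1}\big)+(k+1)\Tr(R_0^k\,o).\]
The first summand lies in $F^{k+1}_{B'}$, so (1) follows from \eqref{eq.cs}.

For (2) write $\bD'=\bD_0+a$, where $a$ has coefficients in $\m_{B'}$. Adding $y$ to $a$ changes $R_t$ by a term with coefficients in $J$, whose product with $a+y$ vanishes. Moreover $R_t^ky=R_0^ky$. Now use the formula for $\cs_k$.
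\end{proof}

\begin{theorem}\label{thm.obstruction}
Let $B'\to B$ be a small extension, let $d_{B'}$ be a deformation of $\sA$, and let $\nabla_B$ be a deformation of $E$ over its reduction $d_B$. For every $k\ge0$, the obstruction $\ob$ to lifting $\nabla_B$ satisfies $\sigma_k(\ob)=0$ if and only if $\ch_{k+1}(\nabla_B)$ lifts horizontally to $B'$.

In particular, if $E$ is $S$-semiregular, then $\nabla_B$ lifts to $B'$ if and only if $\ch_{k+1}(\nabla_B)$ lifts horizontally for all $k\in S$.
\end{theorem}

\begin{proof}
Choose $\bD$ inducing $\nabla_B$, and any lift $\bD'$ to $B'$. The lifts of $\cs_k(\bD)$ to $W^{2k+1}\otimes\m_{B'}$ are the forms $\cs_k(\bD')+v$ with $v\in W^{2k+1}\otimes J$. By Lemmas~\ref{lem.key}(1) and~\ref{lem.flat}, such a form belongs to $U_k(B')$ exactly when
\[ \sigma_k(o)+\delta v=0\quad\text{in }Q^{k+1}\otimes J.\]
This equation has a solution if and only if $\sigma_k(\ob)=0$. Lemma~\ref{lem.horizontal} concludes the proof.
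\end{proof}

\begin{corollary}\label{cor.fixed}
Every $\sigma_k$ annihilates all obstructions to deforming $E$ as a module over the fixed algebroid $\sA$. In particular, semiregular modules are unobstructed.
\end{corollary}

\begin{proof}
If $d_B=d$ for every $B$, then $U_k(B)=\{u\in W^{2k+1}\mid\delta u\in F^{k+1}\}\otimes\m_B$. So $U_k(B')\to U_k(B)$ is always surjective.
\end{proof}

By Theorem~\ref{thm.pairs}, the maps $\sigma_k^\sL$ then annihilate obstructions for every Lie pair. This is the assertion of \cite[Theorem 8.2]{BLM} in the present setting.

We now pass from a single small extension to an arbitrary Artin ring, so that the criterion involves only the Chern character of $E$ itself.

\begin{theorem}\label{thm.main}
Let $E$ be an $S$-semiregular $\sA$-module, and let $d_B$ be a deformation of $\sA$. Assume that the map
\begin{equation}\label{eq.surj}
H^1(\sA;\End E)\oplus\prod_{k\in S}H^{2k+1}(Q_B^{k+1})\longrightarrow\prod_{k\in S}H^{2k+1}(Q^{k+1}),
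\end{equation}
given by the $\sigma_k$ and by reduction modulo $\m_B$, is surjective. Then $E$ deforms over $d_B$ if and only if $\ch_{k+1}(E)$ lifts horizontally to $B$ for every $k\in S$.
\end{theorem}

\begin{proof}
The Chern classes of a deformation are horizontal lifts, so the condition is necessary. Conversely, assume that it holds. By Lemma~\ref{lem.horizontal} there are elements $u_k\in U_k(B)$ for $k\in S$. Factor $B\to\C$ into small extensions $B=B_n\to\dots\to B_0=\C$.

We construct by induction a $\delta$-connection $\bD_i$ over $B_i$ that induces a flat $d_{B_i}$-connection and satisfies
\begin{equation}\label{eq.induction}
\cs_k(\bD_i)\equiv u_k|_{B_i}\pmod{F^{k+1}_{B_i}}\qquad(k\in S).
\end{equation}
At each step we allow the $u_k$ to change inside $U_k(B)$. The case $i=0$ is trivial.

Given $\bD_i$, let $J$ be the kernel of $B_{i+1}\to B_i$, and let $\bD'$ be any lift of $\bD_i$. By \eqref{eq.induction} and Lemma~\ref{lem.flat}, there are unique elements $v_k\in Q^{k+1}\otimes J$ with
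\[ \cs_k(\bD')-u_k|_{B_{i+1}}\equiv v_k\pmod{F^{k+1}_{B_{i+1}}}.\]
Apply $\delta$. Since $c_k+\delta u_k\in F_B^{k+1}$, Lemma~\ref{lem.key}(1) gives $\sigma_k(o)=\delta v_k$ for all $k\in S$. By semiregularity the obstruction vanishes. We may thus choose $\bD'$ with $o=0$, and for this choice every $v_k$ is a cocycle.

Choose $b_1,\dots,b_m\in\m_B$ whose images $\bar b_j\in B_{i+1}$ form a basis of $J$. By the surjectivity of \eqref{eq.surj}, there are a cocycle $y\in(C\otimes\End E)^1\otimes J$ and forms $z_{kj}\in W_B^{2k+1}$ with $\delta z_{kj}\in F_B^{k+1}$ such that
\[ v_k=\sigma_k(y)+\sum_j z_{kj}|_\C\otimes\bar b_j\quad\text{in }Q^{k+1}\otimes J.\]
Here coboundaries have been absorbed into the $z_{kj}$. Put $\bD_{i+1}=\bD'-y$, and replace $u_k$ by $u_k+\sum_jb_jz_{kj}$, which again lies in $U_k(B)$. The connection induced by $\bD_{i+1}$ is flat because $y$ is a cocycle. Finally, \eqref{eq.induction} holds for $i+1$ by Lemma~\ref{lem.key}(2).
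\end{proof}

\begin{remark}\label{rem.surj}
The map \eqref{eq.surj} is surjective for every $d_B$ as soon as the maps $H^{2k+1}(M,\C)\to H^{2k+1}(Q^{k+1})$, $k\in S$, are surjective, because they factor through $H^{2k+1}(Q^{k+1}_B)$. This holds for $\sA=T^{0,1}X$ whenever the Hodge to de Rham spectral sequence of $X$ degenerates at $E_1$. In that case Theorem~\ref{thm.main} is the infinitesimal form of the classical semiregularity theorem.
\end{remark}

For foliations, Bott vanishing removes both the surjectivity hypothesis and the condition on the Chern character.

\begin{corollary}\label{cor.bott}
Let $\sA\subset T_\C M$ be an involutive subbundle of corank $q$, for instance the one attached to a real or holomorphic foliation of codimension $q$. Then $\sigma_q$ takes values in $H^{2q+2}(M,\C)$. If it is injective, then $E$ deforms over every deformation of $\sA$ over every Artin ring.
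\end{corollary}

\begin{proof}
We have $G^{q+1}=0$, so $F^{q+1}$ is acyclic by Theorem~\ref{thm.pairs}. Hence $H^*(M,\C)\to H^*(Q^{q+1})$ is bijective, and Remark~\ref{rem.surj} applies with $S=\{q\}$. Also $\ch_{q+1}(E)=0$, so $\gamma_{q+1}=0$ and the zero class is a horizontal lift. Now apply Theorem~\ref{thm.main}.
\end{proof}

\end{document}
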